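\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Termination of flips for Moishezon spaces of log general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence of flips of a kawamata log terminal Moishezon pair of log general type terminates in dimension at most six. In higher dimensions the same holds if the images of the flipping loci are projective. No model needs to be projective or K\"ahler.
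\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove the following termination theorem.

\begin{theorem}\label{t_first}
Let $(X,\Delta)$ be a kawamata log terminal pair, where $X$ is a compact Moishezon space of dimension at most six.

If $\Delta$ or $K_X+\Delta$ is big, then every sequence of $(K_X+\Delta)$-flips and divisorial contractions is finite.
\end{theorem}

For projective $X$, Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan \cite{BCHM} constructed flips and showed that, under these bigness assumptions, the minimal model program (MMP) with scaling terminates. They left open the termination of arbitrary sequences. Shokurov \cite{Shokurov} had reduced that problem to two conjectures on minimal log discrepancies: lower semicontinuity and the ascending chain condition (ACC). Han, Qi and Zhuang \cite{HQZ} bounded the Cartier indices in a general type MMP. Han, Liu and Zhuang \cite{HLZ} then proved termination of such programs in dimension at most five, and Hashizume \cite{Hashizume} proved termination for big boundaries in every dimension; see also \cite{HH}. Lower semicontinuity is the main result of a recent preprint of Landi \cite{Landi}, and another proof has been announced by J.~Liu \cite{Liu}.

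These termination theorems concern projective varieties, or varieties projective over a fixed base. There is a parallel theory for K\"ahler spaces, see \cite{HX,HW,OAI}. A flip, however, is a local operation, and it need not preserve either class. Suppose that an extremal flipping contraction of a $\Q$-factorial projective variety has disconnected exceptional locus, and flip just one connected component. The result contains two curves whose numerical classes are negative multiples of each other, so it is not projective. The natural category for such operations is that of proper algebraic spaces, or equivalently compact Moishezon spaces \cite{Artin}.

There is a real obstacle to proving termination in this category. Termination arguments in higher dimensions, from \cite{KMM} to \cite{Shokurov}, use the fact that a homology group gets smaller when a subvariety is contracted. On an algebraic space an irreducible subvariety can be homologous to zero, as in Hironaka's example \cite[Appendix B]{Hartshorne}. Our main observation is that the two sides of a flip together can force the relevant class to be non-zero, without any global positivity.

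We need two definitions to state the general result.

\begin{definition}\label{d_step}
A \textbf{step} $(X,\Delta)\rto(X^+,\Delta^+)$ is a diagram of projective birational morphisms of normal proper algebraic spaces
$$
X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }X^+
$$
in which $f$ is not an isomorphism, $f^+$ is small, $\Delta^+$ is the pushforward of $\Delta$, $-(K_X+\Delta)$ is $f$-ample and $K_{X^+}+\Delta^+$ is $f^+$-ample. The \textbf{centre} of the step is the closed subset $T\subset Z$ over which $f$ is not an isomorphism.
\end{definition}

Flips and divisorial contractions are steps. We assume neither that $X$ is $\Q$-factorial nor that $f$ is extremal.

\begin{definition}\label{d_admissible}
A proper algebraic space $T$, possibly reducible, is \textbf{admissible} if every irreducible closed subspace of $T$ has non-zero class in $H_*(T,\Q)$.
\end{definition}

Projective schemes are admissible, and in particular so is every proper space of dimension at most one. A space which is finite over an admissible space is admissible. Here is the main result.

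\begin{theorem}\label{t_main}
Let $(X,\Delta)$ be a kawamata log terminal pair on a proper algebraic space of dimension $n$, and let
$$
(X,\Delta)=(X_0,\Delta_0)\rto(X_1,\Delta_1)\rto(X_2,\Delta_2)\rto\cdots
$$
be a sequence of steps. Suppose that $n\leq 6$, or that the centre of every step is admissible.

If one of $\Delta$, $K_X+\Delta$ and $-(K_X+\Delta)$ is big, then the sequence is finite.
\end{theorem}

This does not settle the termination conjecture for projective pairs without a bigness assumption, and it gives no new case in which all the models are projective. What is new is the removal of global projectivity. The proof uses the lower semicontinuity theorem of \cite{Landi,Liu}, which we state as Theorem~\ref{t_lsc}.

\subsection{Minimal model programs}

By Theorem~\ref{t_main} one may perform negative contractions in any order, whether or not they come from faces of a cone of curves.

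\begin{corollary}\label{c_run}
Let $(X,\Delta)$ be as in Theorem~\ref{t_first}. Choose a projective birational morphism $f\colon X\to Z$ to a normal proper algebraic space, not an isomorphism, such that $-(K_X+\Delta)$ is $f$-ample. Replace $(X,\Delta)$ by its log canonical model over $Z$, and repeat.

However the choices are made, after finitely many repetitions we reach a pair with no such morphism.
\end{corollary}

\subsection{Pairs which are not of general type}

Shokurov's criterion also extends.

\begin{corollary}\label{c_acc}
Consider a sequence of steps of kawamata log terminal pairs $(X_i,\Delta_i)$ on proper algebraic spaces of dimension $n$. Suppose that $n\leq 6$, or that every centre is admissible. The sequence is finite if either
\begin{enumerate}
\item there is an integer $r>0$ such that $r(K_{X_i}+\Delta_i)$ is Cartier for all $i$, or
\item minimal log discrepancies satisfy the ACC for pairs on $n$-dimensional varieties with coefficients in a fixed finite set.
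\end{enumerate}
\end{corollary}

\section{Description of the proof}

We will restrict steps to subvarieties on which the canonical divisor gives no information. The next definition records what survives.

\begin{definition}\label{d_crossing}
A \textbf{crossing} $W\rto W^+$ consists of projective birational morphisms $f\colon W\to Z$ and $f^+\colon W^+\to Z$ of normal proper algebraic spaces, a closed subset $T\subsetneq Z$, called the centre, and line bundles $L$ on $W$ and $L^+$ on $W^+$, such that
\begin{itemize}
\item $f$ and $f^+$ are isomorphisms over $O=Z\setminus T$,
\item $L|_O\simeq L^+|_O$, and
\item $L$ is $f$-ample and $(L^+)^{-1}$ is $f^+$-ample.
\end{itemize}
For a crossing or a step we write $F=f^{-1}(T)$ and $F^+=(f^+)^{-1}(T)$.
\end{definition}

In a crossing we allow $f$ or $f^+$ to be an isomorphism over points of $T$. For a sequence of steps, let $a_i$ be the smallest log discrepancy, with respect to $(X_i,\Delta_i)$, of a divisor whose centre on $X_i$ lies in $F_i$.

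\begin{theorema}[Cycles]\label{t_cycles}
Let $W_0\rto W_1\rto\cdots$ be a sequence of crossings and let $d\geq 0$ be an integer such that $\dim F_i\leq d$ and $\dim F_i^+<d$ for all $i$. Suppose that $\dim W_0\leq 6$, or that every centre is admissible.

Then $\dim F_i=d$ for only finitely many $i$.
\end{theorema}

\begin{theorema}[Ascending discrepancies]\label{t_ascending}
Suppose given an infinite sequence of steps of kawamata log terminal pairs of dimension $n$, where $n\leq 6$ or every centre is admissible.

Then $(a_i)$ has a strictly increasing subsequence, and $a_i\leq n$ for all $i$.
\end{theorema}

\begin{theorema}[Discreteness]\label{t_discrete}
Let $(X,\Delta)$ be a kawamata log terminal pair on a proper algebraic space of dimension $n$. Suppose that there are a real number $\lambda$ and an $\R$-divisor $D\geq 0$ such that $D\sim_\R\lambda(K_X+\Delta)$ and $\Delta+D$ is big.

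Then there is a finite set which contains every log discrepancy at most $n$ of every pair obtained from $(X,\Delta)$ by finitely many steps.
\end{theorema}

\subsection{Sketch of the proof}

Theorems~\ref{t_ascending} and \ref{t_discrete} together imply Theorem~\ref{t_main}. The deduction of Theorem~\ref{t_ascending} from Theorem~\ref{t_cycles} in \S\ref{s_ascending} is Shokurov's argument \cite{Shokurov}. The proof of Theorem~\ref{t_discrete} in \S\ref{s_discrete} adapts the local volume method of Han, Qi and Zhuang \cite{HQZ}. We give both in full, to check that projectivity is not used.

The new part is Theorem~\ref{t_cycles}, proved in \S\ref{s_cycles}. Suppose that a $d$-dimensional component $G$ of $F$ bounds a chain in $W$. View this as a locally finite chain in the common open set $O$. Its boundary in $W^+$ is homologically trivial, because $F^+$ is too small. Now cut the chain by a power of $c_1(L)$, which extends to both sides, and compute its boundary in $Z$ in two ways. We find that $f(G)$ is homologous to zero \emph{inside the centre} $T$. This is impossible if $T$ is admissible. It is also impossible if $f(G)$ is a point or a component of $T$, and in dimension at most six a dimension count reduces us to these cases.

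\subsection{What is not proved}

We do not know whether admissibility can be dropped in dimension at least seven. It is used only in Lemma~\ref{l_nonzero}. We also prove no new case of the ACC conjecture, which by Corollary~\ref{c_acc} would remove the bigness assumption.

\section{Preliminary results}

\subsection{Notation and conventions}

Algebraic spaces are separated, reduced and of finite type over $\mathbb C$, and normal spaces are irreducible. The empty set has dimension $-\infty$. A \emph{pair} $(X,\Delta)$ is a normal space with an $\R$-divisor $\Delta\geq 0$ such that $K_X+\Delta$ is $\R$-Cartier. We write $a(E,X,\Delta)$ for the \emph{log} discrepancy of a prime divisor $E$ over $X$. For an irreducible closed subspace $P\subsetneq X$, let $\mld(P,X,\Delta)$ be the infimum of $a(E,X,\Delta)$ over the divisors with centre $P$, and set $\mld(X,X,\Delta)=0$.

Discrepancies are local in the \'etale topology. A projective morphism of algebraic spaces becomes a projective morphism of quasi-projective schemes over an affine \'etale chart of the target. Thus results about singularities, and the negativity lemma, carry over from varieties. By Chow's lemma and Hironaka's theorem, a pair on a proper space has a log resolution which is a projective variety.

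Let $(X,\Delta)$ be kawamata log terminal. Let $Y$ be a log resolution and let $\Sigma=\sum E_k$ be the reduced sum of the exceptional divisors and the strict transforms of the components of $\Delta$. Then
\begin{equation}\label{e_disc}
a(E,X,\Delta)=a(E,Y,\Sigma)+\sum_k a(E_k,X,\Delta)\ord_E(E_k).
\end{equation}
The first term is a non-negative integer and each $a(E_k,X,\Delta)$ is positive. Hence only finitely many values of $a(E,X,\Delta)$ lie below a given bound, and every infimum of log discrepancies of a fixed such pair is attained. Comparing with $a(E,Y,0)=a(E,Y,\Sigma)+\sum_k\ord_E(E_k)$, we also find $c>0$ such that
\begin{equation}\label{e_compare}
a(E,X,\Delta)\geq c\,a(E,Y,0)\qquad\text{for every }E.
\end{equation}

An effective $\R$-divisor on a normal proper space of dimension $n$ is \emph{big} if there are $n$ algebraically independent rational functions whose poles lie in its support. An $\R$-divisor is big if it is $\R$-linearly equivalent to such a divisor. For projective varieties this is the usual notion.

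\subsection{Steps}

\begin{lemma}\label{l_step}
Let $(X,\Delta)\rto(X^+,\Delta^+)$ be a step with centre $T$.
\begin{enumerate}
\item For every divisor $E$ over $X$ we have $a(E,X,\Delta)\leq a(E,X^+,\Delta^+)$. The inequality is strict if and only if the centre of $E$ on $Z$ lies in $T$.
\item There are line bundles $L$ and $L^+$ which make the step a crossing with centre $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z\setminus T$ the divisor $K_Z+f_*\Delta$ is $\R$-Cartier. As $f^+$ is small, the pullback of this divisor is $K_{X^+}+\Delta^+$, which is $f^+$-ample. So $f^+$ is finite over $Z\setminus T$, and hence an isomorphism there. Now (1) is \cite[Lemma 3.38]{KM}, applied on \'etale charts of $Z$; its proof is the same for real coefficients.

Consider the divisors $\Delta'$ supported on $\Delta$ such that both $K_X+\Delta'$ and its pushforward to $X^+$ are $\R$-Cartier. They form an affine space defined over $\Q$. Choose a rational point $\Delta'$ so close to $\Delta$ that both ampleness conditions still hold. For $k>0$ sufficiently divisible, $-k(K_X+\Delta')$ and its pushforward define $L$ and $L^+$.
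\end{proof}

\subsection{Minimal log discrepancies}

\begin{theorem}[{\cite[Theorem 1.1]{Landi}, \cite{Liu}}]\label{t_lsc}
For a pair $(X,\Delta)$ on a complex variety, the function $x\mapsto\mld(x,X,\Delta)$ on closed points is lower semicontinuous in the Zariski topology.
\end{theorem}

\begin{corollary}\label{c_level}
Let $(X,\Delta)$ be a kawamata log terminal pair on an algebraic space of dimension $n$, and let $t\in\R$. The closed points $x$ with $\mld(x,X,\Delta)\leq t$ are the closed points of a closed subspace $X(t)$. An irreducible closed subspace $P$ lies in $X(t)$ if and only if
$$
\mld(P,X,\Delta)+\dim P\leq t.
$$
In particular $\mld(P,X,\Delta)\leq n$ for every $P$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{t_lsc} on \'etale charts. The second follows from it, because $\mld(x,X,\Delta)=\mld(P,X,\Delta)+\dim P$ for a general closed point $x\in P$ \cite[Proposition 2.1]{Ambro}. The last holds because $X(n)=X$.
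\end{proof}

To handle real coefficients we use the following result of Han, Liu and Shokurov.

\begin{theorem}[{\cite[Theorem 5.6]{HLS}}]\label{t_polytope}
Fix $n$ and $b=(b_1,\dots,b_p)\in(0,1]^p$. Let $V$ be the smallest rational affine subspace of $\R^p$ containing $b$. There is a neighbourhood of $b$ in $V$, depending only on $n$ and $b$, with the following property. If $Y$ is a normal variety of dimension $n$, the $B_j$ are effective Weil divisors and $(Y,\sum b_jB_j)$ is log canonical, then $(Y,\sum b_j'B_j)$ is log canonical for every $b'$ in this neighbourhood.
\end{theorem}

\subsection{Local volumes}

Let $y$ be a closed point of a kawamata log terminal variety $Y$ of dimension $n$. For a real valuation $v$ centred at $y$, let $A_Y(v)$ be its log discrepancy and put
$$
\vol(v)=\limsup_{t\to\infty}\frac{\dim_{\mathbb C}\bigl(\cO_{Y,y}/\{g\mid v(g)\geq t\}\bigr)}{t^n/n!}.
$$
The \emph{local volume} $\widehat{\vol}(y,Y)$ is the infimum of $A_Y(v)^n\vol(v)$ over those $v$ with $A_Y(v)<\infty$.

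\begin{theorem}[{\cite[Corollary 1.4]{XZ}}]\label{t_index}
The Cartier index at $y$ of a $\Q$-Cartier Weil divisor on $Y$ is at most $n^n/\widehat{\vol}(y,Y)$.
\end{theorem}

\subsection{Homology}

We write $H_*$ for Borel--Moore homology with rational coefficients of the associated analytic space; see \cite[\S19.1]{Fulton}. For proper spaces it is ordinary homology. These groups are finite dimensional, and they vanish in degrees above twice the dimension. A closed subspace $F\subset W$ with complement $O$ gives an exact sequence
\begin{equation}\label{e_loc}
H_{j+1}(O)\xrightarrow{\ \partial\ }H_j(F)\longrightarrow H_j(W)\longrightarrow H_j(O).
\end{equation}
The map $\partial$ commutes with cap product by even degree cohomology classes of $W$. It is also compatible with pushforward by a proper morphism $f\colon W\to Z$ when $F$ is the preimage of a closed subspace of $Z$.

The class of an irreducible component of a space is non-zero, as one sees by restricting to a smooth open subset of that component. The class of a point of a proper space is also non-zero.

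\section{Cycles in exceptional loci}\label{s_cycles}

The following lemma is the key point.

\begin{lemma}\label{l_key}
Let $W\rto W^+$ be a crossing with $\dim F=d>\dim F^+$, and let $G$ be a $d$-dimensional component of $F$.

If $[G]=0$ in $H_{2d}(W)$, then $[f(G)]=0$ in $H_*(T)$.
\end{lemma}

\begin{proof}
Let $e=\dim f(G)$ and $k=d-e$. The open set $O$ is the complement of $F$ in $W$, of $F^+$ in $W^+$, and of $T$ in $Z$. Let $\partial$, $\partial^+$ and $\partial_Z$ be the three boundary maps of \eqref{e_loc}. Then
$$
f_*\circ\partial=\partial_Z=f^+_*\circ\partial^+.
$$
By assumption there is $\beta\in H_{2d+1}(O)$ with $\partial\beta=[G]$. We have $\partial^+\beta=0$, since $H_{2d}(F^+)=0$. Put
$$
\gamma=c_1(L|_O)^k\cap\beta=c_1(L^+|_O)^k\cap\beta\in H_{2e+1}(O).
$$
Computing on $W^+$ gives
$$
\partial_Z\gamma=f^+_*\bigl(c_1(L^+)^k\cap\partial^+\beta\bigr)=0.
$$
Computing on $W$ gives
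$$
\partial_Z\gamma=f_*\bigl(c_1(L)^k\cap[G]\bigr)=\delta\,[f(G)],
$$
where $\delta$ is the degree of $L$ on the generic fibre of $G\to f(G)$. As $L$ is $f$-ample, $\delta>0$.
\end{proof}

The next lemma is a variant of the dimension inequality for flips \cite[Lemma 5-1-17]{KMM}. It needs no hypothesis on the singularities beyond normality.

\begin{lemma}\label{l_dimension}
Let $W\rto W^+$ be a crossing in which $F$ and $F^+$ have codimension at least two.
\begin{enumerate}
\item The morphisms $f$ and $f^+$ fail to be isomorphisms over the same closed subset of $Z$. Replacing $T$ by this subset gives a crossing.
\item Suppose that $T$ is this subset. Let $T_1$ be a component of $T$, and let $q$ be the dimension of the fibre of $f^+$ over a general point of $T_1$. Then $q\geq 1$, and some component of $F$ which maps onto $T_1$ has codimension at most $q+1$ in $W$.
\end{enumerate}
\end{lemma}

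\begin{proof}
Suppose that $f$ is an isomorphism over an open set $U\subset Z$, so that $L$ defines a line bundle $M$ on $U$. Over $U$ the line bundles $(f^+)^*M$ and $L^+$ agree outside a subset of codimension at least two. They therefore agree, as $W^+$ is normal. Since $(L^+)^{-1}$ is $f^+$-ample, $f^+$ is finite over $U$, and so it is an isomorphism there. The argument is symmetric in the two sides. This proves (1).

In (2), Zariski's main theorem shows that the fibres of $f$ and $f^+$ over $T$ are connected and of positive dimension. In particular $q\geq 1$. Choose a general closed point $z\in T_1$. Every component of $F$ whose image contains $z$ maps onto $T_1$.

Pass to an affine \'etale neighbourhood of $z$. For $k$ large, there are $q+1$ sections of $(L^+)^{-k}$ with no common zero on the fibre of $f^+$ over $z$. After shrinking the neighbourhood they have no common zero on $W^+$. Their restrictions to $O$ extend to sections of $L^{-k}$ on $W$, because $W$ is normal and $F$ has codimension at least two. Every point of $F$ lies on a curve contracted by $f$, and $L^{-k}$ has negative degree on such a curve. So the common zero set of the extended sections is exactly $F$. By Krull's theorem, every component of $F$ which meets the fibre over $z$ has codimension at most $q+1$.
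\end{proof}

\begin{lemma}\label{l_nonzero}
Let $W\rto W^+$ be a crossing with $\dim F=d>\dim F^+$, and let $m=\dim W$. Suppose that $T$ is admissible, or that $m\leq 6$ and $d\leq m-2$.

Then some $d$-dimensional component of $F$ has non-zero class in $H_{2d}(W)$.
\end{lemma}

\begin{proof}
If $T$ is admissible, this is immediate from Lemma~\ref{l_key}.

Suppose that $m\leq 6$ and $d\leq m-2$. We have $\dim T\leq\dim F^+<d$, so every $d$-dimensional component of $F$ lies in the exceptional locus of $f$. We may therefore shrink $T$ as in Lemma~\ref{l_dimension}(1).

Let $G$ be a $d$-dimensional component of $F$. If $f(G)$ is a point or a component of $T$, then we are done by Lemma~\ref{l_key}. Otherwise $f(G)$ has positive dimension and is strictly contained in a component $T_1$ of $T$. With $q$ as in Lemma~\ref{l_dimension}, we get
$$
3\leq\dim T_1+q\leq\dim F^+\leq d-1\leq m-3\leq 3.
$$
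Hence $q=1$, $d=4$ and $m=6$. By Lemma~\ref{l_dimension}(2), some component $G'$ of $F$ of codimension at most two maps onto $T_1$. Then $\dim G'=d$ and $f(G')$ is a component of $T$. So $[G']\neq 0$ by Lemma~\ref{l_key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_cycles}]
Let $m=\dim W_0$. We may assume that $d\leq m-1$.

First suppose that $d=m-1$. Then $F_i^+$ contains no divisor, so each $W_i\rto W_{i+1}$ is a birational contraction, that is, its inverse contracts no divisor. It contracts a divisor whenever $\dim F_i=d$. Let $Y\to W_0$ be a resolution with $Y$ projective. It suffices to show that the prime divisors of $Y$ contracted by $Y\rto W_i$ are numerically independent, for then there are at most $\rho(Y)$ of them.

Let $B$ be a numerically trivial combination of these divisors. Choose a smooth projective variety $Y'$ with projective birational morphisms $g\colon Y'\to Y$ and $h\colon Y'\to W_i$. Every $g$-exceptional divisor is $h$-exceptional, as $Y\rto W_i$ is a birational contraction. So $g^*B$ is $h$-exceptional and numerically trivial. By the negativity lemma $B=0$.

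Now suppose that $d\leq m-2$. For a space $V$, let $C_d(V)\subset H_{2d}(V)$ be the span of the classes of the irreducible closed subspaces of dimension $d$. Taking closures shows that both restriction maps
$$
C_d(W_i)\longrightarrow C_d(O_i)\longleftarrow C_d(W_{i+1})
$$
are surjective. The second is injective by \eqref{e_loc}, because $H_{2d}(F_i^+)=0$. If $\dim F_i=d$, then the first is not injective, by Lemma~\ref{l_nonzero}. Thus $\dim C_d(W_i)$ never increases, and it drops whenever $\dim F_i=d$.
\end{proof}

\section{Ascending discrepancies}\label{s_ascending}

\begin{proof}[Proof of Theorem~\ref{t_ascending}]
We have $a_i\leq n$ by Corollary~\ref{c_level}. Put $\alpha_i=\inf_{j\geq i}a_j$.

We first check that this infimum is attained. Among the divisors whose centre on $X_j$ lies in $F_j$ for some $j\geq i$, choose $E$ with $a(E,X_i,\Delta_i)$ minimal. By Lemma~\ref{l_step}(1), $a_j\geq a(E,X_i,\Delta_i)$ for all $j\geq i$. If $j\geq i$ is the first index for which the centre of $E$ lies in $F_j$, then $a(E,X_j,\Delta_j)=a(E,X_i,\Delta_i)$. So $a_j=\alpha_i$.

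Suppose that $(a_i)$ has no strictly increasing subsequence. Then the non-decreasing sequence $(\alpha_i)$ is eventually constant, with value $\alpha$ say. After discarding finitely many steps, $a_i\geq\alpha$ for all $i$, with equality infinitely often. Hence there is an integer $d$ such that, for infinitely many $i$, the set $F_i$ contains an irreducible closed subspace $P_i$ with
$$
\dim P_i=d\qquad\text{and}\qquad\mld(P_i,X_i,\Delta_i)=\alpha.
$$

Let $V_i=X_i(\alpha+d)$ be the closed subspace of Corollary~\ref{c_level}. It contains $P_i$ whenever $P_i$ is defined, and the $i$th step identifies $V_i\setminus F_i$ with $V_{i+1}\setminus F_i^+$. Every irreducible closed subspace of $F_i$ has minimal log discrepancy at least $\alpha$. By Lemma~\ref{l_step}(1), every irreducible closed subspace of $F_i^+$ has minimal log discrepancy greater than $\alpha$. Corollary~\ref{c_level} therefore gives
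\begin{equation}\label{e_dims}
\dim(V_i\cap F_i)\leq d\qquad\text{and}\qquad\dim(V_{i+1}\cap F_i^+)<d.
\end{equation}

By the second inequality, the components of $V_{i+1}$ of dimension at least $d$ are exactly the strict transforms of those components of $V_i$ of dimension at least $d$ which are not contained in $F_i$. So the number of such components does not increase. After discarding more steps it is constant, and strict transform is a bijection between them. We can then choose components $S_i$ of $V_i$ such that $S_i\not\subset F_i$, $S_{i+1}$ is the strict transform of $S_i$, and $P_i\subset S_i$ for infinitely many $i$.

Let $W_i$ be the normalisation of $S_i$, and let $Z_i'$ be the normalisation of its image in $Z_i$. Pulling back the centre and the line bundles of Lemma~\ref{l_step}(2) makes
$$
W_i\longrightarrow Z_i'\longleftarrow W_{i+1}
$$
a crossing. Its centre is finite over the centre of the $i$th step, so it is admissible if the latter is. Also $\dim W_i\leq n$. By \eqref{e_dims}, these crossings satisfy the hypotheses of Theorem~\ref{t_cycles}. But $\dim(S_i\cap F_i)=d$ for infinitely many $i$, which contradicts that theorem.
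\end{proof}

\section{Discreteness}\label{s_discrete}

Throughout this section $(X,\Delta)$, $D$ and $\lambda$ are as in Theorem~\ref{t_discrete}. Note that $D$ is $\R$-Cartier. As $\Delta+D$ is big, we may fix algebraically independent rational functions $\phi_1,\dots,\phi_n$, an integral divisor $S\geq 0$ and a number $\ell>0$ such that
$$
\dv\phi_j+S\geq 0\quad\text{for all }j,\qquad\text{and}\qquad S\leq\ell(\Delta+D).
$$
For $m\geq 1$, let $R_m$ be the space of polynomials of degree at most $m$ in the $\phi_j$. Then $\dim R_m=\binom{m+n}{n}$, and $\dv\psi+mS\geq 0$ for every non-zero $\psi\in R_m$.

\begin{lemma}\label{l_uniform}
There is $\eta\in(0,1)$, with $1+\eta\lambda>0$, such that for every $m$ and every non-zero $\psi\in R_m$ the divisor
$$
\Theta_{m,\psi}=\Delta+\eta D+\frac{\eta}{\ell m}\dv\psi
$$
satisfies
$$
\Theta_{m,\psi}\geq\frac{\eta}{\ell m}(mS+\dv\psi)\geq 0,
$$
and $(X,\Theta_{m,\psi})$ is log canonical.
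\end{lemma}

\begin{proof}
The inequality holds for every $\eta\in(0,1)$, because $\eta S/\ell\leq\Delta+\eta D$.

Let $Y$ be a projective log resolution of $(X,\Delta)$. Choose a divisor $H\geq 0$ on $Y$ with $\dv_Y\phi_j+H\geq 0$ for all $j$. The divisor $\dv_Y\psi+mH$ is effective, and its degree in a fixed projective embedding is $m\deg H$. So there is a constant $C$, independent of $m$ and $\psi$, such that this divisor has multiplicity at most $Cm$ at every point of $Y$. We may assume that the pullback of $D$ has multiplicity at most $C$ at every point.

If an effective divisor $B$ on a smooth variety $Y$ has multiplicity at most $\mu$ everywhere, then $(Y,B/\mu)$ is log canonical \cite[Proposition 9.5.13]{Lazarsfeld}. Hence for every divisor $E$ over $Y$,
$$
\ord_E\psi\leq Cm\,a(E,Y,0)\qquad\text{and}\qquad\ord_E D\leq C\,a(E,Y,0).
$$
By \eqref{e_compare},
$$
a(E,X,\Theta_{m,\psi})\geq\Bigl(c-\eta C-\frac{\eta C}{\ell}\Bigr)a(E,Y,0).
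$$
Any sufficiently small $\eta$ will do.
\end{proof}

Now let $(X',\Delta')$ be obtained from $(X,\Delta)$ by finitely many steps. It is kawamata log terminal by Lemma~\ref{l_step}. Let $U\to X'$ be a connected affine \'etale chart, and let $Y\to U$ be a small projective $\Q$-factorialisation, which exists by \cite[Corollary 1.4.3]{BCHM}. We call such a variety $Y$ a \emph{local model}. For a divisor $B$ on $X$, let $B_Y$ be the divisor obtained by pushing forward to $X'$, pulling back to $U$ and taking the strict transform. The pair $(Y,\Delta_Y)$ is the crepant pullback of $(X',\Delta')$. As $Y$ is $\Q$-factorial, it is itself kawamata log terminal.

\begin{lemma}\label{l_volume}
For every local model $Y$ and every closed point $y\in Y$,
$$
\widehat{\vol}(y,Y)\geq(\eta/\ell)^n.
$$
\end{lemma}

\begin{proof}
Let $\Theta=\Theta_{m,\psi}$ be as in Lemma~\ref{l_uniform}. Then
$$
K_X+\Theta\sim_\R(1+\eta\lambda)(K_X+\Delta),
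$$
and this relation is preserved by pushforward under birational contractions. So each step leading from $X$ to $X'$ is also a step for the pushforward of $(X,\Theta)$. By Lemma~\ref{l_step}(1), $(Y,\Theta_Y)$ is log canonical. As $Y$ is $\Q$-factorial, so is
$$
\Bigl(Y,\frac{\eta}{\ell m}(mS_Y+\dv_Y\psi)\Bigr).
$$

Let $m$ be such that $mS_Y$ is Cartier at $y$, with local equation $g$. Then $\psi g\in\cO_{Y,y}$ for all $\psi\in R_m$. Let $v$ be a valuation centred at $y$ with $A=A_Y(v)<\infty$. Log canonicity gives
$$
v(\psi g)\leq\ell mA/\eta\qquad\text{for every non-zero }\psi\in R_m.
$$
Thus multiplication by $g$ embeds $R_m$ in the quotient of $\cO_{Y,y}$ by the ideal $\{v\geq\ell mA/\eta+1\}$. Letting $m$ tend to infinity through multiples of the index of $S_Y$ at $y$, we obtain $\vol(v)\geq(\eta/\ell A)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_discrete}]
By Lemma~\ref{l_volume} and Theorem~\ref{t_index}, there is an integer $r>0$ such that $r$ times any Weil divisor on any local model is Cartier.

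Write $\Delta=\sum b_jB_j$, with the $B_j$ prime. By Theorem~\ref{t_polytope} there are $\Q$-divisors $\Delta^{(1)},\dots,\Delta^{(s)}$ on $X$ and real numbers $c_k>0$, with
$$
\sum c_k=1\qquad\text{and}\qquad\Delta=\sum c_k\Delta^{(k)},
$$
such that $(Y,\Delta^{(k)}_Y)$ is log canonical for every $k$ and every local model $Y$. Let $u$ be a common denominator of the coefficients of the $\Delta^{(k)}$. For every divisor $E$ over $Y$,
$$
a(E,Y,\Delta_Y)=\sum_kc_k\,a(E,Y,\Delta_Y^{(k)})\in\sum_k\frac{c_k}{ru}\,\mathbb Z_{\geq 0}.
$$
The set on the right depends only on the data chosen on $X$, and it has finitely many elements in $[0,n]$. Every log discrepancy of $(X',\Delta')$ is a log discrepancy of $(Y,\Delta_Y)$ for some local model $Y$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem~\ref{t_main}]
If $\Delta$ is big, take $\lambda=0$ and $D=0$. If $\pm(K_X+\Delta)$ is big, take $\lambda=\pm1$ and an effective big divisor $D\sim_\R\lambda(K_X+\Delta)$. In each case Theorem~\ref{t_discrete} applies.

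If the sequence were infinite, Theorem~\ref{t_ascending} would give infinitely many distinct log discrepancies $a_i\leq n$. This contradicts Theorem~\ref{t_discrete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_first}]
Every space in the sequence is bimeromorphic to $X$, and hence Moishezon. By \cite{Artin}, compact Moishezon spaces and their morphisms come from proper algebraic spaces. So we may apply Theorem~\ref{t_main}.
\end{proof}

\section{Proof of Corollaries}

\begin{proof}[Proof of Corollary~\ref{c_run}]
As $f$ is birational, $K_X+\Delta$ is big over $Z$. By \cite[Theorem 1.2]{BCHM}, the log canonical model exists over every affine \'etale chart of $Z$. These models are unique up to unique isomorphism, so they descend to an algebraic space $X^+\to Z$, over which $K_{X^+}+\Delta^+$ is relatively ample.

We check that $X^+\to Z$ is small. An exceptional divisor $E$ of this morphism would also be an $f$-exceptional divisor on $X$, with the same coefficient in $\Delta$ and in $\Delta^+$. But the log discrepancy of an $f$-exceptional divisor strictly increases, by \cite[Lemma 3.38]{KM}. So there is no such $E$.

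Each replacement is therefore a step, and the process ends by Theorem~\ref{t_main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_acc}]
Suppose that the sequence is infinite. By Theorem~\ref{t_ascending}, the numbers $a_i\leq n$ have a strictly increasing subsequence. In case (1) this is impossible, because $ra_i\in\mathbb Z$.

In case (2), write $a_i=\mld(P_i,X_i,\Delta_i)$ with $P_i\subset F_i$. Passing to a further subsequence, we may assume that $\dim P_i=d$ is constant. Then $a_i+d$ is the minimal log discrepancy at a general closed point of $P_i$. It can be computed on an affine \'etale chart, where the coefficients of the boundary are among those of $\Delta_0$. This contradicts the ACC.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambro} F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem{Artin} M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

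\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HW} C.~Hacon and P.~Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683.

\bibitem{HX} C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem{HLS} J.~Han, J.~Liu and V.~V.~Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem{HLZ} J.~Han, J.~Liu and Z.~Zhuang, \emph{Effective termination of general type MMPs in dimension at most five}, arXiv:2509.01501.

\bibitem{HQZ} J.~Han, L.~Qi and Z.~Zhuang, \emph{Boundedness in general type MMP}, arXiv:2506.20183.

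\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{Hashizume} K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem{HH} Z.~Hu and Z.~Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Landi} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Liu} J.~Liu, \emph{Lower semicontinuity of minimal log discrepancies}, preprint, December 2026; as reported by Y.~Gongyo, Y.~Nakamura and K.~Shibata in arXiv:2612.20564.

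\bibitem{OAI} OpenAI, \emph{Termination of generalized log canonical flips on compact K\"ahler fourfolds}, preprint, 2026, github.com/openai/math.

\bibitem{Shokurov} V.~V.~Shokurov, \emph{Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\end{thebibliography}
\end{document}
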